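\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deft}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\let\noi=\noindent
\DeclareMathOperator{\sper}{Sper}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\sep}{\langle\alpha,\beta\rangle}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\title{CLOSURES OF POSITIVE CONES AND THE PIERCE--BIRKHOFF CONJECTURE IN DIMENSION 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lucas, Madden, Schaub and Spivakovsky
that regular rings of dimension 2 satisfy the Definable Connectedness conjecture
and are therefore Pierce--Birkhoff rings. The proof gives the Connectedness
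conjecture directly, with no hypothesis of excellence and none on the residue
fields.

We first treat polynomials in two variables, using Rolle's theorem and one
Euclidean division. We then pass to an arbitrary regular local ring by taking
closures of positive cones in its completion. Blowings up, complete ideals and
approximate roots are not needed.
\end{abstract}

\section*{Introduction}

Throughout, rings are commutative and have a unit, and regular rings are
noetherian.

The Pierce--Birkhoff conjecture predicted that every continuous piecewise
polynomial function on $\mathbb R^n$ is a maximum of minima of finitely many
polynomials. Mah\'e \cite{Mah} proved it for $n\le2$. Lai, Lim and Ren
\cite{LLR} have recently given a counterexample with $n=30$, and report others
with $n$ as small as 5. Our subject is the version of the two-dimensional result
for arbitrary regular rings. We begin with the definitions needed to state it;
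the background can be found in \cite{BCR}, Chapter 7.

We regard a point of the real spectrum $\sper A$ as a \textbf{positive cone}: a
subset $\gamma\subset A$, stable under sums and products, such that
$\gamma\cup-\gamma=A$ and $\gamma\cap-\gamma$ is a prime ideal, the support of
$\gamma$. The cone orders the residue field $A(\gamma)$ of its support, and
$f(\gamma)$ denotes the image of $f\in A$ in that field. The sets
$\{f>0\}$ generate the topology of $\sper A$; their finite Boolean combinations
are called constructible. If $\gamma\subset\delta$, then $\delta$ is a
\textbf{specialization} of $\gamma$. In that case every open set containing
$\delta$ contains $\gamma$, so $\{\gamma,\delta\}$ is connected.

\begin{deft}
A function $\gamma\mapsto f(\gamma)\in A(\gamma)$ on $\sper A$ is
\textbf{piecewise polynomial} if there are closed constructible sets
$S_1,\dots,S_r$ covering $\sper A$ and elements $f_1,\dots,f_r\in A$ with
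$f=f_i$ on $S_i$. We call $A$ a \textbf{Pierce--Birkhoff ring} if each such
function is a maximum of minima of finitely many elements of $A$.
\end{deft}

Madden \cite{Mad} showed that this property can be tested on pairs of points, by
means of the following ideal.

\begin{deft}
The \textbf{separating ideal} $\sep$ of $\alpha,\beta\in\sper A$ is generated by
the elements $f\in A$ with $f(\alpha)\ge0\ge f(\beta)$.
\end{deft}

Lucas, Madden, Schaub and Spivakovsky \cite{LMSS1,LMSS2} reduced the problem
further, to the next statement.

\begin{conj}\textnormal{\textbf{(Connectedness conjecture)}}\label{conn}
If $A$ is regular, $\alpha,\beta\in\sper A$ and
$g_1,\dots,g_s\in A\setminus\sep$, $s\ge1$, then some connected subset of
$\sper A$ contains $\alpha$ and $\beta$ and avoids the zeros of all the $g_i$.
\end{conj}

The \textbf{Definable Connectedness conjecture} asks only for a set which cannot
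be split into two non-empty, relatively closed, constructible parts. Every
connected set has this property. Both statements presuppose $\sep\ne A$. Some
such restriction is necessary, since $\sper A$ itself may be disconnected.

The main theorem of \cite{LMSS2} says that a regular ring of dimension 2
satisfies the Definable Connectedness conjecture, is a Pierce--Birkhoff ring,
and, if it is excellent, satisfies Conjecture \ref{conn}. All three assertions
are contained in the result proved here.

\begin{thm}\label{main}
Let $A$ be a regular ring of dimension at most 2.

(1) If $\alpha,\beta\in\sper A$ and $\sep\ne A$, then
$$
C(\alpha,\beta)=\{\gamma\in\sper A\ |\ \sgn g(\gamma)=\sgn g(\alpha)
\text{ for all }g\in A\setminus\sep\}
$$
is connected. It contains $\alpha$ and $\beta$, and no element of
$A\setminus\sep$ vanishes at any of its points.

(2) $A$ is a Pierce--Birkhoff ring.
\end{thm}

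The paper has three parts. Part 1 contains the substance of the proof: a
connectedness statement is proved for $k[x,y]$ in \S\ref{poly} and carried over
to regular local rings in \S\ref{closure}. In Part 2 we reprove the known facts
about $\sep$ that we need, including the passage from (1) to (2). Part 3 puts
these together.
\medskip

Our argument is related to earlier ones as follows.
\begin{enumerate}
\item The proofs of Wagner \cite{W}, for smooth affine surfaces over a real
closed field, and of \cite{LMSS2}, in general, follow $\alpha$ and $\beta$
through a sequence of point blowings up. They control $\sep$ by Zariski's theory
of complete ideals, in the manner of Alvis, Johnston and Madden \cite{AJM}. The
proof in \cite{LMSS2} also uses approximate roots and, for non-excellent rings,
a study of dual graphs. Lucas, Schaub and Spivakovsky \cite{LSS1} later proved a
strengthened statement in dimension 2, relying on these results. We use none of
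this theory. (The construction of approximate roots in all dimensions is a
separate contribution of \cite{LMSS2}, which we do not reprove.)
\item Differentiating in one variable in order to lower the degree goes back, in
this problem, to Mah\'e \cite{Mah}; see also \cite{De} and \cite{LSS2}. Division
by a monic polynomial of least degree is the device behind MacLane's key
polynomials \cite{Mac}. Lemma \ref{rolle} combines these two ideas.
\item The completion is used in \cite{LMSS2}, \S3.4, to compare a local ring
with a polynomial ring, through a theorem of \cite{ABR} which requires
excellence. We replace that theorem by Lemma \ref{cone}, a variant of the
classical extension of an order by continuity.
\end{enumerate}

Apart from elementary commutative algebra and calculus over a real closed field,
we use four standard facts.
\begin{itemize}
\item[(F1)] Two ordered extensions of an ordered field $K$ admit
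order-preserving $K$-embeddings into one real closed field. (By Tarski's
theorem, their real closures are elementary extensions of the real closure of
$K$, so they have a common elementary extension over it.)
\item[(F2)] If $L$ is real closed and $a\le b$ in $L$, the set
$\widetilde{[a,b]}=\{\xi\in\sper L[y]\ |\ a\le y(\xi)\le b\}$ is connected, and
a polynomial which is positive on $[a,b]$ is positive on $\widetilde{[a,b]}$
(\cite{BCR}, \S7.2 and Proposition 7.5.1).
\item[(F3)] Every covering of $\sper A$ by constructible sets has a finite
subcovering (\cite{BCR}, \S7.1).
\item[(F4)] If a regular local ring contains $\mathbb Q$ and has residue field
$k$ and regular system of parameters $(x,y)$, its completion is $k[[x,y]]$
(Cohen's theorem; \cite{Mat}, \S\S28--29).
\end{itemize}

\noi\textbf{Notation.} A totally ordered ring $\Lambda$ is always non-zero, but
may have nilpotent elements. These lie strictly between $-1$ and $1$, since
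$u\ge1$ implies $u^n\ge1$. Given a homomorphism $\pi:D\to\Lambda$, put
$$
W(D)=\{\gamma\in\sper D\ |\ \pi(f)\ge0\text{ for all }f\in\gamma\}.
$$
Equivalently, $\gamma\in W(D)$ if and only if $\pi(f)>0$ implies $f(\gamma)>0$
for all $f\in D$. For a subring $D'\subset D$, equipped with the restriction of
$\pi$, the map $\gamma\mapsto\gamma\cap D'$ sends $W(D)$ continuously into
$W(D')$.

\section*{Part 1. Polynomials and power series.}
\setcounter{section}{1}\setcounter{subsection}{0}\setcounter{thm}{0}

Let $k$ be a field, $P=k[x,y]$, $B=k[[x,y]]$ and $\n=(x,y)B$. In this Part we
fix a homomorphism $\pi$ from $B$ to a totally ordered ring such that
\begin{equation}\label{hyp}
\pi(\n^N)=0\ \text{ for some }N,\qquad\pi(x+y)>0,\qquad\pi(x-y)>0.
\end{equation}
If $f\in\n$, then $\pi(f)$ is nilpotent, so $\pi(1\pm f)>0$. Hence, for any
subring $D\subset B$ containing $x$ and $y$, we have at every point of $W(D)$
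\begin{equation}\label{wedge}
|y|<x,\qquad|f|<1\ \text{ for all }f\in D\cap\n.
\end{equation}

\subsection{The polynomial ring.}\label{poly}

\begin{lem}\label{rolle}
Let $L$ be a real closed field containing $k(x)$, and view $P$ as a subring of
$L[y]$. Let $a\le b$ be elements of $L$, and suppose that $|x|,|a|,|b|\le1$.
Assume that every $g\in P$ with $\pi(g)>0$ is positive at $a$ and at $b$. Then
every such $g$ is positive on $[a,b]$.
\end{lem}

\noi Proof: Call an element of $P$ \emph{unitary of degree $d$} if it has degree
$d$ in $y$ and its coefficient of $y^d$ lies in $k\setminus\{0\}$. Consider the
unitary polynomials which are killed by $\pi$ or have a zero in $[a,b]$; one of
them is $y^N$. Choose one, $\phi$, of least degree $d$. Clearly $d\ge1$.

Let $\psi$ be any unitary polynomial of degree $d$. Then
$\partial\psi/\partial y$ is unitary of degree $d-1$, so it has no zero in
$[a,b]$. By Rolle's theorem $\psi$ is monotone on $[a,b]$. Together with the
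assumption at $a$ and $b$, this gives
\begin{equation}\label{degd}
\psi\text{ unitary of degree }d,\quad\pi(\psi)>0
\quad\Longrightarrow\quad\psi>0\text{ on }[a,b].
\end{equation}
It follows that $\pi(\phi)=0$. Otherwise (\ref{degd}) would apply to $\phi$ or
to $-\phi$, and $\phi$ would have no zero in $[a,b]$ either, contrary to its
choice.

Now let $\pi(g)>0$. Divide in $P$:
$$
g=q\phi+r,\qquad\deg_yr<d.
$$
Write $q=\sum q_{ij}x^iy^j$ and put $M=1+\sum|q_{ij}|\in k$, so that $|q|\le M$
on $[a,b]$. The two polynomials $r\pm M\phi$ are unitary of degree $d$, and
$\pi(r\pm M\phi)=\pi(g)>0$. By (\ref{degd}) both are positive on $[a,b]$.
Therefore $g\ge r-M|\phi|>0$ on $[a,b]$. $\Box$

\begin{prop}\label{WP}
The set $W(P)$ is connected.
\end{prop}

\noi Proof: Take $\gamma,\delta\in W(P)$. A non-zero element of $k[x]$ has the
form $x^nu$, with $u\in k[x]$ invertible in $B$. Then $\pi(u)\ne0$, and $x^nu$
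has the sign of $\pi(u)$ at both $\gamma$ and $\delta$. Thus $P(\gamma)$ and
$P(\delta)$ are ordered extensions of one and the same ordered field $k(x)$.

By (F1), embed both of them over $k(x)$ in a real closed field $L$. Let $a$ and
$b$ be the images of $y(\gamma)$ and $y(\delta)$; by symmetry we may assume that
$a\le b$. The signs of $g\in P$ at $\gamma$ and $\delta$ are those of $g(a)$ and
$g(b)$. In view of (\ref{wedge}), the hypotheses of Lemma \ref{rolle} hold. By
that lemma and (F2), the image of $\widetilde{[a,b]}$ under
$\sper L[y]\to\sper P$ is a connected subset of $W(P)$. It contains $\gamma$ and
$\delta$. $\Box$

\subsection{The closure of a positive cone.}\label{closure}

We give $B$ its $\n$-adic topology, and write $\bar\gamma$ for the closure in
$B$ of a subset $\gamma\subset B$.

\begin{deft}
A subring $D\subset B$ is \textbf{admissible} if it is dense, contains $x$ and
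$y$, and satisfies $D\cap\n^n=(x,y)^nD$ for all $n$.
\end{deft}

The ring $P$ is admissible. So is any regular local ring with parameters $(x,y)$
and completion $B$.

\begin{lem}\label{cone}
Let $D$ be admissible. Then $\bar\gamma\in W(B)$ for every $\gamma\in W(D)$, and
the map $W(D)\to W(B)$, $\gamma\mapsto\bar\gamma$, is continuous.
\end{lem}

\noi Proof: Let $n\ge0$ and $h\in D\cap\n^{n+1}$. Write
$h=\sum h_ix^{n+1-i}y^i$ with $h_i\in D$. At $\gamma$ we have
$|h|\le x^n\cdot x\sum|h_i|$. For a suitable choice of signs, $x\sum|h_i|$ is
the value of the element $x\sum\pm h_i$ of $D\cap\n$. So (\ref{wedge}) gives
\begin{equation}\label{est}
|h|<x^n\ \text{ at }\gamma,\quad\text{for all }h\in D\cap\n^{n+1}.
\end{equation}

The set $\bar\gamma$ is stable under sums and products, and
$\bar\gamma\cup-\bar\gamma=\bar D=B$. Hence $\bar\gamma\cap-\bar\gamma$ is an
ideal, and the relation $f\preceq g$, defined by $g-f\in\bar\gamma$, is a total
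preorder on $B$. Write $f\prec g$ if $f-g\notin\bar\gamma$. We have the
following three properties.
\begin{itemize}
\item[(a)] \emph{If $h\in\n^{n+1}$, then $-x^n\preceq h\preceq x^n$.} This
follows from (\ref{est}), because $D\cap\n^{n+1}$ is dense in the open set
$\n^{n+1}$.
\item[(b)] \emph{$x^n\succ0$ for all $n\ge0$.} Otherwise $-x^n+h\in\gamma$ for
some $h\in\n^{n+1}$. This $h$ lies in $D$ and contradicts (\ref{est}).
\item[(c)] \emph{If $f\succ0$, then $f\succ3x^n$ for all large $n$.} Indeed,
$3x^n-f$ converges to $-f$, which lies in the open set $B\setminus\bar\gamma$.
\end{itemize}

By (b), $1\succ0$. If $f,g\succ0$, then (b) and (c) give $f,g\succeq x^n$ for
some $n$, whence $fg\succeq x^{2n}\succ0$. So the ideal
$\bar\gamma\cap-\bar\gamma$ is prime, and $\bar\gamma\in\sper B$. The set
$\{f\in B\ |\ \pi(f)\ge0\}$ is a union of cosets of $\n^N$, hence closed. It
contains $\gamma$, and therefore $\bar\gamma$. Thus $\bar\gamma\in W(B)$.

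To prove continuity, let $f\in B$ be positive at $\bar\gamma$. Choose $n$ as in
(c), and $p\in D$ with $f-p\in\n^{n+1}$. By (a), $p\succ2x^n$, so $\gamma$
belongs to the open set $\{p>2x^n\}$ of $W(D)$. Let $\delta$ be any point of
this set. By (a) and (b), applied to $\delta$, we have $f\ge p-x^n\ge x^n>0$ at
$\bar\delta$. $\Box$

\begin{thm}\label{WD}
For every admissible subring $D$, the set $W(D)$ is connected.
\end{thm}

\noi Proof: By Lemma \ref{cone}, the map
$$
\tau:W(P)\to W(D),\qquad\tau(\delta)=\bar\delta\cap D,
$$
is continuous. Its image is connected by Proposition \ref{WP}. It is therefore
enough to show that every $\gamma\in W(D)$ has a specialization in this image.

Put $\delta=\bar\gamma\cap P\in W(P)$. Given $f\in\gamma$, choose $f_n\in P$
with $f-f_n\in\n^{n+1}$. By (a), the polynomials $f_n+x^n$ belong to
$\bar\gamma$, hence to $\delta$. They converge to $f$, so $f\in\bar\delta$. Thus
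$\gamma\subset\tau(\delta)$. $\Box$

\section*{Part 2. The separating ideal.}
\setcounter{section}{2}\setcounter{subsection}{0}\setcounter{thm}{0}

In this Part, $A$ is an arbitrary ring. The results are those of \cite{Mad} and
\cite{LMSS1}; we include proofs to keep the paper self-contained.

\subsection{The order on $A/\sep$.}

\begin{lem}\label{sepideal}
Let $\alpha,\beta\in\sper A$ and $I=\sep$.

(1) For every $f\in I$ there is $h\in I$ with $h(\alpha)\ge|f(\alpha)|$ and
$h(\beta)\le0$.

(2) If $I\ne A$, the image of $\alpha$ under $\pi:A\to A/I$ is the set of
non-negative elements of a total ring order on $A/I$. For this order we have
$\alpha,\beta\in W(A)=C(\alpha,\beta)$, and no element of $A\setminus I$
vanishes at a point of $W(A)$.

(3) If $I\ne A$, then $\sqrt I$ is prime.
\end{lem}

\noi Proof: (1) Write $f=\sum a_if_i$ with $f_i(\alpha)\ge0\ge f_i(\beta)$, and
take $h=\sum(1+a_i^2)f_i$.

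(2) The set $\pi(\alpha)$ is stable under sums and products, and
$\pi(\alpha)\cup-\pi(\alpha)=A/I$. To see that $\pi(\alpha)\cap-\pi(\alpha)=0$,
suppose that $g,g'\in\alpha$ and $f=g+g'\in I$. Take $h$ as in (1), so that
$0\le g(\alpha)\le h(\alpha)$. If $g(\beta)\le0$, then $g\in I$ by definition.
If not, then $(h-g)(\alpha)\ge0\ge(h-g)(\beta)$, so $h-g\in I$ and again
$g\in I$. This gives the order.

We have $\alpha\in W(A)$ by construction, and $\beta\in W(A)$ because
$\beta\setminus\alpha\subset I$. Finally, $W(A)$ consists of the points at which
each $g\in A\setminus I$ has the sign of the non-zero element $\pi(g)$. This
proves the remaining assertions.

(3) If $0\le u\le v$ in $A/I$ and $(uv)^n=0$, then $0\le u^{2n}\le(uv)^n=0$. So,
whenever a product is nilpotent, so is the factor of smaller absolute value.
$\Box$

\subsection{From connectedness to the Pierce--Birkhoff property.}

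\begin{prop}\label{PB}
If $C(\alpha,\beta)$ is connected whenever $\sep\ne A$, then $A$ is a
Pierce--Birkhoff ring.
\end{prop}

\noi Proof: Let $f$ be piecewise polynomial, equal to $f_i$ on $S_i$. Take
$\alpha\in S_i$ and $\beta\in S_j$, and put $I=\sep$. We claim that
$f_i-f_j\in I$. We may assume that $I\ne A$. If $S_l\cap S_m$ meets
$C(\alpha,\beta)$, then $f_l-f_m$ vanishes at a point of $C(\alpha,\beta)$, and
so lies in $I$. Hence there is a well defined map $C(\alpha,\beta)\to A/I$ which
sends the points of $S_l$ to $\pi(f_l)$. It takes finitely many values and has
closed fibres, so it is constant. The claim follows.

Apply Lemma \ref{sepideal} (1) to $f_i-f_j$, and put $h_{\alpha\beta}=f_j+h$.
Then
$$
h_{\alpha\beta}(\alpha)\ge f(\alpha),\qquad h_{\alpha\beta}(\beta)\le f(\beta).
$$
For fixed $\alpha$, the constructible sets $\{h_{\alpha\beta}\le f\}$ cover
$\sper A$. By (F3), the minimum $h_\alpha$ of finitely many of the
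$h_{\alpha\beta}$ satisfies $h_\alpha\le f$ everywhere, with equality at
$\alpha$. The constructible sets $\{h_\alpha=f\}$ cover $\sper A$ in their turn.
By (F3) again, $f$ is the maximum of finitely many of the $h_\alpha$. $\Box$

\section*{Part 3. Proof of the theorem for regular rings of dimension 2.}
\setcounter{section}{3}\setcounter{subsection}{0}\setcounter{thm}{0}

Let $A$ be regular of dimension at most 2. Suppose that $I=\sep\ne A$, and let
$\pi:A\to A/I$ be as in Lemma \ref{sepideal}. By that lemma and Proposition
\ref{PB}, Theorem \ref{main} will follow once we know that $W(A)$ is connected.

If $I$ is prime, this is immediate. In that case
$\{f\in A\ |\ \pi(f)\ge0\}$ is itself a point of $W(A)$, and it is a
specialization of every point of $W(A)$. We therefore assume that $I$ differs
from the prime ideal $\p=\sqrt I$, and argue according to the height of $\p$.

\subsection{The case of height at most 1.}

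We show that this case does not occur. Let $\q$ be the kernel of $A\to A_\p$. If
$sf=0$ with $s\notin\p$, then $s(\alpha)\ne0$, so $f(\alpha)=0$ and $f\in I$.
Thus $\q\subset I$. If $\p$ has height 0, then $A_\p$ is a field and
$\p=\q\subset I$, a contradiction.

If $\p$ has height 1, then $A_\p$ is a discrete valuation ring. The group $\p$
is not the union of its two proper subgroups $I$ and
$\{f\in A\ |\ f/1\in\p^2A_\p\}$. So some $t\in\p\setminus I$ is a uniformizer of
$A_\p$. Every $f\in A\setminus\q$ satisfies an equation $sf=ut^n$ with
$s,u\in A\setminus\p$. Each of $s,u,t$ lies outside $I$, and so has the same
non-zero sign at $\alpha$ and at $\beta$. The same is then true of $f$. Hence
all the defining generators of $I$ lie in $\q$. This is impossible, because $I$
contains a power of $t$ and $\q$ does not.

\subsection{The case of height 2.}

Now $\p=\m$ is maximal, and $\m^N\subset I$ for some $N$. So $\pi$ extends to
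$A_\m$ and to its completion $B$, and it kills the $N$-th power of the maximal
ideal of $B$.

A point of $W(A)$ has its support in $I\subset\m$, so it extends to $A_\m$. The
extension lies in $W(A_\m)$. Indeed, every element of $A_\m$ can be written as
$f/s^2$ with $f\in A$ and $s\in A\setminus\m$, and it has the same sign as $f$,
both at the point and under $\pi$. Thus $W(A)$ is the continuous image of
$W(A_\m)$.

A positive integer is at least 1 in $A/I$, so it is not nilpotent there and does
not belong to $\m$. Hence $\mathbb Q\subset A_\m$. Let $(x,y)$ be a regular
system of parameters of $A_\m$. Changing signs and exchanging $x$ and $y$ if
necessary, we may assume that $0\le\pi(y)\le\pi(x)$. Since $I\ne\m$, we have
$\pi(x)>0$. After replacing $x$ by $2x$, we obtain $\pi(x\pm y)>0$.

By (F4), $B=k[[x,y]]$. The conditions (\ref{hyp}) hold, and $A_\m$ is an
admissible subring of $B$. By Theorem \ref{WD}, $W(A_\m)$ is connected, and
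hence so is $W(A)$. This proves Theorem \ref{main}. $\Box$

\begin{rek}
\textnormal{The dimension is used decisively in Proposition \ref{WP}. All the
points of $W(P)$ lie over a single order of $k(x)$, so any two of them are the
ends of an interval in the one remaining variable. With three or more variables,
two points need not have the same projection.}
\end{rek}

\end{document}
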